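\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\BbR}{\mathbb{R}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Self-affine sets with interior points]
{Self-affine sets with interior points: the plane, and a bound independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a contracting $d\times d$ real matrix with a cyclic vector $u$, and let $A_M$ be the attractor of the maps $Mv\pm u$. Hare and Sidorov proved that $A_M$ has non-empty interior if $|\det M|\ge 2^{-1/d}$. We lower this bound for every $d\ge2$, and show that it cannot be lowered to $1/2$:
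\begin{itemize}
\item In the plane, $|\det M|\ge 2/3$ suffices.
\item In every dimension, $|\det M|\ge\sqrt{\e}/2\approx0.8244$ suffices. This answers a question of Hare and Sidorov.
\item There are planar examples with $|\det M|>1/2$ in which $A_M$ has zero area. This disproves a statement proposed by Solomyak and Xu.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix $d\ge2$, an invertible $d\times d$ real matrix $M$ of spectral radius less than $1$, and a vector $u\in\BbR^d$. The maps
\[
T_m(v)=Mv-u\quad\text{and}\quad T_p(v)=Mv+u
\]
form an iterated function system (IFS) with attractor
\[
A_M=\Bigl\{\sum_{k=0}^\infty a_kM^ku : a_k\in\{-1,1\}\Bigr\}.
\]
The IFS is \emph{non-degenerate} if $u$ is cyclic, that is, if $u,Mu,\dots,M^{d-1}u$ span $\BbR^d$. We ask when $A_M$ has interior points. Non-degeneracy is necessary, and a comparison of volumes shows that $|\det M|\ge1/2$ is necessary too.

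Building on an idea of G\"unt\"urk \cite{Gunturk}, Dajani, Jiang and Kempton \cite{DJK} found interior points for $M=\mathrm{diag}(\lambda,\mu)$ with $0.953<\lambda<\mu<1$. Hare and Sidorov reduced $0.953$ to $0.832$ in \cite{HS1}. In \cite[Theorem~1.1]{HS2} they treated all $2\times2$ matrices whose eigenvalues exceed $2^{-1/4}\approx0.8409$ in modulus. The best general bound that we know of is their subsequent extension of that theorem.

\begin{thm}[K.~G.~Hare and N.~Sidorov \cite{HS3}]\label{thm:HS}
If the IFS is non-degenerate and $|\det M|\ge2^{-1/d}$, then $A_M$ has non-empty interior.
\end{thm}

Its proof writes $A_M$ as a Minkowski sum of $d$ path connected sets, each using one digit in $d$, and so the bound tends to $1$ as $d$ grows. In \cite[Remark~1.2]{HS3} they ask whether some constant independent of $d$ would do. Our main result gives such a constant, and improves Theorem~\ref{thm:HS} in each dimension.

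\begin{thm}\label{thm:main}
If the IFS is non-degenerate and $|\det M|\ge\sqrt{\e}/2$, then $0$ is an interior point of $A_M$. More precisely, for a non-degenerate IFS:
\begin{enumerate}
\item If $d=2$ and $|\det M|\ge2/3$, then $0$ is an interior point of $A_M$.
\item If $d\ge3$ and
\[
|\det M|>c_d:=\frac12\Bigl(1+\frac1{2d-2}\Bigr)^{d-1},
\]
then $0$ is an interior point of $A_M$.
\item If $0<\rho<1$ and $|\det M|\ge\frac1{2-\rho}\exp\bigl(\frac{1-\rho}{2-\rho}\bigr)$, then $A_M\supset\rho\cdot\conv A_M$, whatever the dimension.
\end{enumerate}
\end{thm}

Note that $c_d<\sqrt{\e}/2<2^{-1/4}$ for all $d$. The thresholds compare as follows.
\[
\begin{array}{l|ccccc}
d&2&3&4&10&\to\infty\\ \hline
\text{Theorem~\ref{thm:HS}}&0.7071&0.7937&0.8409&0.9330&1\\
\text{Theorem~\ref{thm:main}}&0.6667&0.7813&0.7940&0.8134&0.8244
\end{array}
\]
Parts (2) and (3) are proved in Section~\ref{sec:interior}, and part (1) in Section~\ref{sec:plane}.

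\begin{rmk}
In \cite[Theorem~1.1]{HS2} the bound on the eigenvalues is $0.832$ for two positive eigenvalues or a Jordan block, and $2^{-1/4}$ for non-real eigenvalues. Part (1) replaces each of these by $\sqrt{2/3}\approx0.8165$. For real eigenvalues of opposite signs, the bound $2^{-1/2}$ given there is already sharp.
\end{rmk}

Interior points are also known for some special regions of parameters, see Solomyak and Xu \cite{SX} and Baker \cite{Baker}. For results valid at almost every parameter in a region, see \cite{SX} and Shmerkin \cite{Shmerkin}. Feng and Feng \cite{FF} give a determinant condition for commuting matrices and almost all translations. They assume that the norms are below $1/2$, which excludes the systems of two maps considered here.

For non-real $\ka$ in the unit disc, write $A_\ka=\{\sum_{k\ge0}\pm\ka^k\}$. This is $A_M$ for $M$ the multiplication by $\ka$, so that $\det M=|\ka|^2$. Bousch \cite{Bousch} showed that the roots of polynomials with coefficients $\pm1$ are dense in the annulus $2^{-1/4}\le|z|\le2^{1/4}$. Since our interior point is the origin, we obtain a larger annulus.

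\begin{cor}
The closure of the set of roots of polynomials with coefficients $\pm1$ contains the annulus $\sqrt{2/3}\le|z|\le\sqrt{3/2}$.
\end{cor}

\begin{proof}
By part (1), every non-real $\ka$ with $\sqrt{2/3}\le|\ka|<1$ is a zero of a power series with coefficients $\pm1$. By Hurwitz's theorem it is a limit of roots of the partial sums. Finally, the set of roots is invariant under $z\mapsto1/z$.
\end{proof}

Solomyak and Xu \cite[Section~2.3]{SX} put forward as plausible that $A_\ka$ has non-empty interior for all non-real $\ka$ with $2^{-1/2}<|\ka|<1$. Our second result, proved in Section~\ref{sec:empty}, shows that this is false.

\begin{thm}\label{thm:empty}
There are non-real algebraic numbers $\ka$, arbitrarily close to $i/\sqrt2$, such that $|\ka|>2^{-1/2}$ and $\dim_HA_\ka<2$.
\end{thm}

Thus the optimal threshold for $|\det M|$ in the plane lies in $(1/2,2/3]$.

\section{Notation}
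\label{sec:notation}

If $u$ is cyclic, then in the basis $u,Mu,\dots,M^{d-1}u$ the IFS depends only on the characteristic polynomial of $M$. We may therefore conjugate $M$ and change the cyclic vector at will. Changing the signs of the odd digits shows that $A_{-M}=A_M$.

We use the following standard fact, which is proved by iterating the hypothesis: for bounded $X$,
\begin{equation}\label{eq:cover}
X\subset T_m(X)\cup T_p(X)\quad\Longrightarrow\quad X\subset A_M.
\end{equation}

A \emph{convex body} is a compact convex set with non-empty interior. Sums of sets are Minkowski sums. Put $I=[-u,u]$ and
\[
Z=\conv A_M=\sum_{k\ge0}M^kI.
\]
Then $Z=MZ+I$, and $Z$ is a convex body if $u$ is cyclic. For a compact convex set $C$ and $h\ge0$, put
\[
C^h=\{v: v+hI\subset C\}=(C-hu)\cap(C+hu).
\]
It follows from the definition that, for $0\le\lambda\le1$,
\begin{equation}\label{eq:concave}
\lambda C_1^{h_1}+(1-\lambda)C_2^{h_2}\subset
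\bigl(\lambda C_1+(1-\lambda)C_2\bigr)^{\lambda h_1+(1-\lambda)h_2}.
\end{equation}

\section{Attractors with interior in any dimension}
\label{sec:interior}

Parts (2) and (3) of Theorem~\ref{thm:main} are special cases of the following result.

\begin{thm}\label{thm:tool}
Let $u$ be cyclic, and let $\rho,\theta\in(0,1)$ satisfy
\begin{equation}\label{eq:tool}
|\det M|\,\bigl(\theta^d+(2-\rho)\,d\,\theta^{d-1}(1-\theta)\bigr)>1.
\end{equation}
Then $\rho Z\subset A_M$.
\end{thm}

The set $C^1+2I$ is a convex subset of $(C-u)\cup(C+u)$. The map $C\mapsto C^1+2I$ is the transform used by Banaszczyk \cite{Ban} for vector balancing, and recently by Guo, Fang and Lu \cite{GFL} for the Koml\'os conjecture. The difficulty is to show that its iterates do not become empty. In those papers this is done with Gaussian measure and with directional total variation, respectively. Here each step also contracts by $M$, and we argue differently. We deform the transform continuously, and show that an iterate could not become empty unless the volume went up somewhere along a decreasing sequence of sets.

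\begin{lemma}\label{lem:volume}
Let $C$ be a convex body, let $h>0$, and suppose that $\vol C^h=\theta^d\vol C$ with $\theta>0$. Then, for all $r\ge0$,
\[
\vol(C^h+rI)\ge\Bigl(\theta^d+\frac rh\,d\,\theta^{d-1}(1-\theta)\Bigr)\vol C.
\]
\end{lemma}

\begin{proof}
For $y\in u^\perp$ let $L(y)$ be the length of $C\cap(y+\BbR u)$. By Fubini's theorem,
\[
W(t):=\vol C^t=\int_{u^\perp}\max\{L(y)-2t|u|,0\}\,dy.
\]
So $W$ has left derivative $W'_-(h)=-2|u|\vol_{d-1}\{y:L(y)\ge2h|u|\}$. Adding $rI$ lengthens each non-empty chord of $C^h$ parallel to $u$ by $2r|u|$, whence
\[
\vol(C^h+rI)=W(h)-rW'_-(h).
\]
By \eqref{eq:concave} and the Brunn--Minkowski inequality, $f=(W/W(0))^{1/d}$ is concave on $[0,h]$. As $f(0)=1$ and $f(h)=\theta$, we have $-f'_-(h)\ge(1-\theta)/h$. Therefore $-W'_-(h)\ge d\,\theta^{d-1}(1-\theta)W(0)/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Put $h_0=1/(1-\rho)>1$. For $0\le h\le h_0$ define
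\[
K_0(h)=Z,\qquad K_{n+1}(h)=\bigl(MK_n(h)\bigr)^h+(1+h)I.
\]
These sets are compact, convex and symmetric about $0$, though a priori they may be empty. We have $K_1(h)\subset MZ+I=K_0(h)$, and the recursion preserves inclusions. Hence
\begin{equation}\label{eq:decreasing}
K_{n+1}(h)\subset K_n(h)\quad\text{for all } n\text{ and }h.
\end{equation}

We claim that for each $n$, the set $K_n(h)$ is a convex body for all $h\in[0,h_0]$, and depends continuously on $h$ in the Hausdorff metric. This is clear for $n=0$. Assume it for $n$, put $C_h=MK_n(h)$, and let
\[
\phi(h)=\frac{\vol\bigl((C_h-hu)\cap(C_h+hu)\bigr)}{\vol C_h}.
\]
The function $\phi$ is continuous, since Hausdorff convergence of convex bodies implies $L^1$ convergence of their indicator functions. Also $\phi(0)=1$.

Suppose that $\phi(h)=\theta^d$ for some $h\in(0,h_0]$. Apply Lemma~\ref{lem:volume} to $C_h$ with $r=1+h$. Since $r/h\ge2-\rho$ and $\vol C_h=|\det M|\vol K_n(h)$, inequality \eqref{eq:tool} gives $\vol K_{n+1}(h)>\vol K_n(h)$. This contradicts \eqref{eq:decreasing}.

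By the intermediate value theorem, $\phi>\theta^d$ throughout $[0,h_0]$. So the interiors of $C_h-hu$ and $C_h+hu$ always meet. Intersection is continuous on pairs of convex bodies whose interiors meet \cite[Section~1.8]{Schneider}. Hence $K_{n+1}(h)$ is a convex body depending continuously on $h$, and the claim follows.

In particular, $0\in K_n(h_0)$ for all $n$. Moreover, $K_n(0)=Z$. Since $1=\rho\cdot0+(1-\rho)h_0$, induction on $n$ using \eqref{eq:concave} gives
\[
K_n(1)\supset\rho K_n(0)+(1-\rho)K_n(h_0)\supset\rho Z.
\]
Finally, $2I=(I-u)\cup(I+u)$ implies that $K_{n+1}(1)\subset T_m(K_n(1))\cup T_p(K_n(1))$. By \eqref{eq:decreasing}, the set $X=\bigcap_nK_n(1)$ satisfies $X\subset T_m(X)\cup T_p(X)$. Thus $\rho Z\subset X\subset A_M$ by \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (2) and (3)]
For (2), take $\theta=\frac{2d-2}{2d-1}$. As $\rho\to0$, the bracket in \eqref{eq:tool} tends to $2\theta^{d-1}=1/c_d$. So \eqref{eq:tool} holds for some $\rho>0$.

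For (3), take $\theta=\e^{-x/d}$ with $x=\frac{1-\rho}{2-\rho}$. Then $d(\theta^{-1}-1)>x$, so the bracket exceeds $\e^{-x}(1+(2-\rho)x)=(2-\rho)\e^{-x}$.
\end{proof}

\section{Attractors with interior in the plane}
\label{sec:plane}

For $d=2$, Theorem~\ref{thm:tool} only reaches $|\det M|>3/4$. To get down to $2/3$ we apply \eqref{eq:cover} to a set which need not be convex, namely the union of a convex polygon and its reflection in a point. Invariant regions of this general kind are familiar from one-bit quantization \cite{DD}, and coverings by rectangles were used in \cite{SX}.

Call an invertible $2\times2$ matrix $B$ \emph{good} if there are a convex polygon $H$, an affine map $F$ with linear part $B$, and a point reflection $\iota$ whose centre is interior to $H\cup\iota H$, such that
\[
F(H)\subset H\cup\iota H.
\]

\begin{lemma}\label{lem:scale}
Let $B$ be good, let $0<r\le1$, and suppose that $M=(rB)^{-1}$ has spectral radius less than $1$. Then $0$ is an interior point of $A_M$ for every cyclic vector.
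\end{lemma}

\begin{proof}
Move the origin to the centre of $\iota$, and put $X=H\cup(-H)$. Choose $v_0\in F(H)$ and let $F_r(v)=rF(v)+(1-r)v_0$. By convexity, $F_r(H)\subset F(H)\subset X$. Write $F_r(v)=M^{-1}(v-u)$. Then $H\subset MX+u$ and $-H\subset MX-u$, so $X\subset A_M$ for this $u$. In particular $u$ is cyclic, and all cyclic vectors are equivalent.
\end{proof}

Now let $M$ be as in Theorem~\ref{thm:main}(1). Write $M^{-1}=rB$ with $|\det B|=3/2$ and $0<r\le1$. By Section~\ref{sec:notation}, we may assume that
\[
B=\begin{pmatrix}0&1\\-D&\tau\end{pmatrix},\qquad D=\pm\tfrac32,\quad\tau\ge0.
\]
The polynomial $x^2-\tau x+D$ has no root in $[-1,1]$. Hence $\tau<1/2$ if $D=-3/2$, and $\tau<5/2$ if $D=3/2$. It remains to show that all these matrices are good.

\subsection{The case $0\le\tau\le1/2$}

Take $\iota(v)=-v$ and
\[
H=\{(s,t)\in[-1,1]^2:\tau t-Ds\le0\},\qquad F(s,t)=(t,\tau t-Ds+1).
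\]
Since $\tau+|D|\le2$, we have $F(H)\subset[-1,1]^2=H\cup\iota H$. This case is not new, see \cite[Section~3.1]{HS2} and \cite[Proposition~2.6]{SX}.

\subsection{A criterion}

From now on $D=3/2$. For a real parameter $\eps$, put
\begin{gather*}
F(s,t)=(t,\ \tau t-Ds+\eps),\qquad \iota(s,t)=(-s,\ \eps-1-t),\\
E(x,y)=\iota F(x,-y)=(y,\ \tau y+Dx-1).
\end{gather*}
Given a convex set $C\subset\BbR^2$, let
\[
\Omega=\{(x,y):x\ge0,\ y\ge0,\ (x,-y)\in C\}.
\]
Call a point $v$ of the half-plane $\{s\ge0\}$ \emph{tame} if, for some $n\ge0$, the points $v,Fv,\dots,F^nv$ lie in $C$ and $F^nv\in\{t\le0\}$.

\begin{lemma}\label{lem:criterion}
Let $\Delta$ be the convex hull of a finite set $V$ of tame points. Assume that
\begin{enumerate}
\item $\Delta$ has non-empty interior and contains $E(\Omega)$;
\item $\Delta\cap\{s=0\}$ is an $\iota$-invariant segment of positive length.
\end{enumerate}
Then $B$ is good.
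\end{lemma}

\begin{proof}
Follow the orbit of each $v\in V$ up to and including its first point in $\{t\le0\}$. Let $V^*$ be the finite set of all these points, and let $H=\conv V^*$. The first coordinate of $F(s,t)$ is $t$, so $\Delta\subset H\subset C\cap\{s\ge0\}$.

If $v=(s,t)\in H$ and $t\le0$, then $\iota Fv\in E(\Omega)\subset\Delta$, so $Fv\in\iota H$. If $t=0$, then $\iota Fv\in\Delta\cap\{s=0\}$, and (2) gives $Fv\in H$ as well.

Each extreme point of $H\cap\{t\ge0\}$ either has $t=0$, or is a point of $V^*$ with $t>0$. In both cases $F$ maps it into $H$. By convexity, $F$ maps all of $H\cap\{t\ge0\}$ into $H$.

Lastly, the centre of $\iota$ is the midpoint of the common side of $\Delta$ and $\iota\Delta$, so it is interior to their union.
\end{proof}

We will define $C$ by means of a linear form $\psi(s,t)=t-\sigma s$. Writing $\gamma=\tau-\sigma$ and $q=D-\gamma\sigma$, we have
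\begin{equation}\label{eq:psi}
\psi(F(s,t))=\gamma t-Ds+\eps=\gamma\psi(s,t)-qs+\eps.
\end{equation}

\subsection{The case $1/2\le\tau\le2$}

Put
\[
(\eps,\sigma)=
\begin{cases}
\bigl(\frac23,\ \frac12\bigr),&\frac12\le\tau<1,\\[2pt]
\bigl(\frac{5-2\tau}{4+2\tau},\ \tau-1\bigr),&1\le\tau\le2,
\end{cases}
\]
and $C=\{\psi\ge-1,\ \psi\circ F\ge-1\}$. Then $\Omega$ is the part of the positive quadrant where
\[
f_1:=1-y-\sigma x\ge0\quad\text{and}\quad f_2:=1+\eps-\gamma y-Dx\ge0.
\]
In both ranges $0\le\gamma<1+\eps$ and $0\le\sigma(1+\eps)<D$. Hence $q>0$, and $\Omega$ is the quadrilateral with vertices $(0,0)$, $(0,1)$, $(\frac{1+\eps}D,0)$ and the point $\omega$ where $f_1=f_2=0$. The images of the first three under $E$ are
\[
\iota z=(0,-1),\qquad Q=(1,\tau-1),\qquad z=(0,\eps).
\]

\begin{lemma}\label{lem:tame1}
The points $\iota z$, $Q$ and $z$ are tame.
\end{lemma}

\begin{proof}
See the Appendix.
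\end{proof}

Let $z'=Fz$ if $\tau<1$, and $z'=F^2z$ if $\tau\ge1$. The second coordinates of $z$ and $Fz$ are positive, so $z'$ is tame and lies in $\{s>0\}$. At $E^{-1}z'$ we compute
\[
(f_1,f_2)=\bigl(-\tfrac29,\ \eps(\tfrac12-\tau)\bigr)\ \text{ if }\tau<1,\qquad
(f_1,f_2)=\bigl(0,\ \eps(\tfrac12-\tau)\bigr)\ \text{ if }\tau\ge1.
\]
So in the affine coordinates $(f_1,f_2)$, whose origin is $\omega$, the point $E^{-1}z'$ lies in the closed negative quadrant, while the vertices $(0,1)$ and $(\frac{1+\eps}D,0)$ lie on the two positive half-axes. Hence $\omega$ is in the convex hull of these three points. Lemma~\ref{lem:criterion} now applies with $V=\{\iota z,Q,z,z'\}$ and $\Delta\cap\{s=0\}=[\iota z,z]$.

\subsection{The case $2\le\tau<5/2$}

This range includes the Jordan block and all pairs of positive eigenvalues. Put $\sigma=\tau-\frac78$, so that $\gamma=\frac78$, and
\[
c=\frac1{20-7\tau},\qquad b=1-\frac{Dc}\sigma,\qquad\eps=1-b-c,\qquad\alpha=\tau-\frac D\sigma.
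\]
Since $\frac98\le\sigma<\frac{13}8$, we have $q>0$ and $0<\alpha<\sigma$, and hence $\gamma\alpha<D$. Also $\tau c<1$ and $b-c=8cq(\tau-1)/\sigma>0$. Let
\[
C=\{\psi\le-c,\ \ \psi\circ F\ge-b,\ \ t-\alpha s\ge-b\}.
\]
Then $\Omega$ is the part of the positive quadrant where
\[
y+\sigma x\ge c,\qquad\gamma y+Dx\le1-c,\qquad y+\alpha x\le b.
\]
The last two inequalities become equalities at $(c,1-\tau c)$. It follows that
\[
1-c-\gamma b=c(D-\gamma\alpha)>0,\qquad Db-\alpha(1-c)=(1-\tau c)(D-\gamma\alpha)>0.
\]
Therefore $\Omega$ is the pentagon with vertices
\[
\Bigl(\frac{1-c}D,0\Bigr),\quad\Bigl(\frac c\sigma,0\Bigr),\quad(0,c),\quad(0,b),\quad(c,1-\tau c).
\]
Let $V$ consist of their images under $E$, which are
\[
(0,-c),\quad(0,-b),\quad(c,\tau c-1),\quad R=(b,\tau b-1),\quad R'=E(c,1-\tau c).
\]
Each of the first three has the form $(x,-y)$ with $(x,y)\in\Omega$, and so is tame with $n=0$.

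\begin{lemma}\label{lem:tame2}
The points $R$ and $R'$ are tame.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

As $\iota$ exchanges $(0,-c)$ and $(0,-b)$, Lemma~\ref{lem:criterion} applies again. This completes the proof of Theorem~\ref{thm:main}.

\section{Attractors without interior}
\label{sec:empty}

It is well known that an exact overlap forces the dimension of $A_\ka$ below its similarity dimension, see \cite[Section~2.4]{SX}. We need the following quantitative form of this fact.

\begin{lemma}\label{lem:drop}
Let $P(z)=\sum_{i<n}p_iz^i$ have coefficients in $\{-1,0,1\}$, exactly $k\ge1$ of them non-zero. Suppose that $P(\ka)=0$, where $0<|\ka|<1$, and that
\[
(2|\ka|^2)^n(1-2^{-k})<1.
\]
Then $\dim_HA_\ka<2$.
\end{lemma}

\begin{proof}
There are $2^{n-k}$ words $(a_i)\in\{-1,1\}^n$ with $a_i=p_i$ whenever $p_i\ne0$. For each of them, $(a_i-2p_i)$ is a word in $\{-1,1\}^n$ which is not of this kind and has the same sum $\sum_{i<n}a_i\ka^i$. So $A_\ka$ is a union of at most $N=2^n(1-2^{-k})$ translates of $\ka^nA_\ka$. Since $N|\ka|^{2n}<1$, this system has similarity dimension less than $2$.
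\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
We construct a polynomial with $k$ terms and a root for which $2|\ka|^2-1$ is positive but much smaller than $2^{-k}$. For a large integer $s$, put
\[
j=2^s+1,\qquad m=2j+2-s,\qquad l=\lfloor5j/2\rfloor,\qquad\eta=2^{-j-3/2}.
\]
These are chosen so that $2^{-m-1}=(j-1)\eta^2$. With $w=-z^2$, let
\[
P(z)=1-(w+w^2+\dots+w^m)+w^l+zw^j.
\]
This polynomial has the form required in Lemma~\ref{lem:drop}, with $k=m+3$ and $n=2l+1$.

Substitute $z=i\sqrt{\zeta/2}$, using principal branches on the disc $|\zeta-1|\le2\eta$. Then $w=\zeta/2$ and $(1-w)P(z)=1-\zeta+g(\zeta)$, where
\[
g(\zeta)=(j-1)\eta^2\zeta^{m+1}+2^{-l-1}(2-\zeta)\zeta^l+i\eta(2-\zeta)\zeta^{j+1/2}.
\]
On the disc, $\zeta^a=1+a(\zeta-1)+O(j^2\eta^2)$ uniformly for $0\le a\le3j$. Also $2^{-l}=O(\eta^2)$. Hence
\begin{equation}\label{eq:g}
g(\zeta)=(j-1)\eta^2+2^{-l-1}+i\eta+i\eta\bigl(j-\tfrac12\bigr)(\zeta-1)+O(j^2\eta^3).
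\end{equation}
In particular $g(\zeta)=i\eta+O(j\eta^2)$. By Rouch\'e's theorem the equation $\zeta-1=g(\zeta)$ has a solution in the disc, and it satisfies $\zeta-1=i\eta+O(j\eta^2)$. Inserting this in \eqref{eq:g} gives
\[
\zeta=1+i\eta-\tfrac12\eta^2+2^{-l-1}+O(j^2\eta^3)=\e^{i\eta}+2^{-l-1}+O(j^2\eta^3).
\]
Since $j^2\eta^3=o(2^{-l})$, the root $\ka=i\sqrt{\zeta/2}$ of $P$ satisfies
\[
2|\ka|^2=|\zeta|=1+(1+o(1))\,2^{-l-1}\qquad(s\to\infty).
\]
Thus $\ka\to i/\sqrt2$, and $|\ka|>2^{-1/2}$ for large $s$. On the other hand $k\le2j+5$, so $n2^{-l}=o(2^{-k})$ and $(2|\ka|^2)^n=1+o(2^{-k})$. Lemma~\ref{lem:drop} therefore applies for all large $s$.
\end{proof}

\section{Appendix: proofs of Lemmas~\ref{lem:tame1} and~\ref{lem:tame2}}

\begin{proof}[Proof of Lemma~\ref{lem:tame1}]
For each of the three points $v$, it suffices to find $N\ge1$ such that $F^Nv$ has non-positive first coordinate and $\psi(F^nv)\ge-1$ for $0\le n\le N$. For $\iota z$ take $N=1$; the two values of $\psi$ are $-1$ and $\eps-\gamma>-1$.

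The orbit of $z$ is $F^nz=\eps(S_n,S_{n+1})$, where
\[
S_0=0,\qquad S_1=1,\qquad S_{n+1}=\tau S_n-\tfrac32S_{n-1}+1.
\]
So $\psi(F^nz)=\eps G_n$ with $G_n=S_{n+1}-\sigma S_n$.

\medskip\noindent\emph{Case 1: $1/2\le\tau<1$.}
For $Q$ take $N=1$. Indeed, $\tau-1<0$, $\psi(Q)=\tau-\frac32\ge-1$ and
\[
\psi(FQ)=(\tau-\tfrac12)(\tau-1)-\tfrac56\ge-\tfrac1{16}-\tfrac56>-1.
\]
For $z$ take $N=4$, since $S_4=\tau(\tau-1)(\tau+2)-\frac12<0$. We need $G_n\ge-\frac32$ for $n\le4$. This is clear for $G_0=1$, $G_1=\tau+\frac12$ and $G_2=\tau^2+\frac12\tau-1$, while
\begin{align*}
G_3+\tfrac32&=(\tau-\tfrac34)^2(\tau+2)+\tfrac1{16}(2-\tau)>0,\\
G_4+\tfrac32&=(1-\tau)\bigl(\tfrac72+\tfrac52\tau-\tfrac32\tau^2-\tau^3\bigr)>0.
\end{align*}

\medskip\noindent\emph{Case 2: $1\le\tau\le2$.}
Put $\xi=2-\tau\in[0,1]$, so that $\eps=\frac{1+2\xi}{8-2\xi}\le\frac12$.

For $Q$ take $N=3$. The first coordinate of $F^3Q$ is
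\[
\tau^3-\tau^2-3\tau+\tfrac32+(\tau+1)\eps\le\tau^3-\tau^2-3\tau+\tfrac32+\tfrac34\bigl(\tfrac52-\tau\bigr).
\]
The right-hand side is convex on $[1,2]$, with values $-\frac38$ and $-\frac18$ at the ends, so it is negative. We have $\psi(Q)=0$, and for $n=1,2,3$ the numbers $(\tau+2)(1+\psi(F^nQ))$ are, respectively,
\[
(1-\xi)(\tfrac52-\xi),\qquad(1-2\xi)^2+\xi^2(\tfrac32-\xi),\qquad
\tfrac14(1+\xi)+\xi^2\bigl(\tfrac{27}2-\tfrac{15}2\xi+\xi^2\bigr).
\]
All three are non-negative.

For $z$ take $N=5$ if $\xi\ge\frac12$, and $N=7$ if $\xi<\frac12$. We have
\begin{align*}
S_5&=\tfrac{31}4-28\xi+\tfrac{53}2\xi^2-9\xi^3+\xi^4,\\
S_7&=-\tfrac18-\xi\bigl(\tfrac{195}4-144\xi+143\xi^2-\tfrac{127}2\xi^3\bigr)-\xi^5(13-\xi).
\end{align*}
On $[\frac12,1]$ the function $S_5$ is convex, with values $-\frac{11}{16}$ and $-\frac74$ at the ends. The cubic in brackets in $S_7$ is decreasing and equals $\frac{73}{16}$ at $\xi=\frac12$. So $S_N<0$ in both cases.

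Next, $G_0=1$, $G_1=2$, $G_2=\frac52-\xi$, $G_3=2-\frac72\xi+\xi^2$ and
\[
G_4=-2+(\xi-\tfrac34)^2(4-\xi)+\tfrac1{16}\xi.
\]
These are all at least $-2$, so $\eps G_n\ge-1$ for $n\le4$. For the remaining $n$, put $P_n=(8-2\xi)(1+\eps G_n)$. Then
\begin{align*}
P_5&=\tfrac54+(\xi-\tfrac12)^2(17+12\xi-12\xi^2+2\xi^3),\\
P_6&=\tfrac38(7-36\xi+78\xi^2)+\xi^3\bigl(32-\tfrac{99}2\xi+18\xi^2-2\xi^3\bigr),\\
P_7&=\bigl(1-\tfrac58\xi\bigr)+\xi^2(69-2\xi-110\xi^2)+\xi^5\bigl(\tfrac{165}2-22\xi+2\xi^2\bigr).
\end{align*}
Each summand of $P_5$ is non-negative on $[0,1]$, and each summand of $P_6$ and $P_7$ is non-negative on $[0,\frac12]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame2}]
Consider the half-strip
\[
\Sigma=\{s\ge0,\ -b\le\psi\le-c\}.
\]
Let $v=(s,t)\in\Sigma$ and suppose that $\psi(Fv)\ge-b$. Then $v\in C$, because $\alpha<\sigma$. If moreover $t>0$, then $Fv\in\Sigma$. Indeed, $s\ge(t+c)/\sigma$, so \eqref{eq:psi} gives $\psi(Fv)\le-c-qt/\sigma$.

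Now put $\xi=\tau-2\in[0,\frac12)$ and $\Lambda=(6-7\xi)(9+8\xi)$. Then
\[
\Lambda c=8\sigma=9+8\xi,\quad\Lambda b=42-15\xi-56\xi^2,\quad\Lambda\eps=3-8\xi,\quad64q=33-56\xi.
\]
Along an orbit write $F^nv=(\ell_n,\ell_{n+1})/\Lambda$ and $w_n=\Lambda(\psi(F^nv)+b)$. Since $\Lambda(\eps+\frac b8)-16q=\xi(\frac{33}8-7\xi)\ge0$, equation \eqref{eq:psi} gives
\begin{equation}\label{eq:w}
w_{n+1}\ge\tfrac78w_n-q(\ell_n-16).
\end{equation}

Suppose that $F^nv\in\Sigma$ and $\ell_n\le16$. Then $w_{n+1}\ge0$ by \eqref{eq:w}. Also $\psi(F^nv)\le-c$ means that $\ell_{n+1}\le\sigma(\ell_n-8)$. As $\sigma<\frac{13}8$, either $\ell_{n+1}\le0$, or $F^{n+1}v\in\Sigma$ and $\ell_{n+1}\le\ell_n-3$. Repeating this argument shows that $F^nv$ is tame.

Both $R$ and $R'$ lie in $\{s\ge0,\ \psi\le-c\}$, since $\psi(E(x,y))=\gamma y+Dx-1\le-c$ on $\Omega$. So for each of them it suffices to find $N$ with
\[
w_0,\dots,w_N\ge0\quad\text{and}\quad\ell_N\le16.
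\]

For $R$ take $N=3$. The recursion $\ell_{n+1}=(2+\xi)\ell_n-\frac32\ell_{n-1}+3-8\xi$ gives
\begin{align*}
\ell_0&=42-15\xi-56\xi^2,\\
\ell_1&=30+27\xi-71\xi^2-56\xi^3,\\
\ell_2&=\tfrac{197}2\xi-31\xi^2-183\xi^3-56\xi^4,\\
\ell_3&=-42+\tfrac{297}2\xi+143\xi^2-313\xi^3-295\xi^4-56\xi^5,
\end{align*}
and hence
\begin{align*}
8w_0&=198-105\xi-392\xi^2,\\
8w_1&=66+185\xi-273\xi^2-392\xi^3,\\
16w_2&=\xi\,(363+374\xi-1218\xi^2-784\xi^3),\\
16w_3&=132-653\xi+1850\xi^2+10\xi^3-2786\xi^4-784\xi^5.
\end{align*}
The functions $w_0$, $w_1$ and the bracket in $w_2$ are concave on $[0,\frac12]$ and positive at both ends. From $\xi\le\frac12$ we get $16w_3\ge132-653\xi+1055\xi^2$. From $\xi^3\ge\xi^2-\frac14\xi$ and $\xi^4\ge\frac13\xi^2-\frac1{36}$ we get $16-\ell_3\ge49-227\xi+268\xi^2$. Both quadratics have negative discriminant, so they are positive.

For $R'$ take $N=2$. Here
\begin{align*}
\ell_0&=36-40\xi-64\xi^2,\\
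\ell_1&=\tfrac{63}2-17\xi-112\xi^2-64\xi^3,\\
\ell_2&=12+\tfrac{99}2\xi-145\xi^2-240\xi^3-64\xi^4.
\end{align*}
Since $\psi(R')=-c$, we have $w_0=\Lambda(b-c)=64q(1+\xi)\ge64q$. Then \eqref{eq:w} gives $w_1\ge36q$ and $w_2\ge16q$. Finally, $\xi^3\ge\frac14\xi^2-\frac1{64}\xi$ gives $16-\ell_2\ge4-\frac{213}4\xi+205\xi^2$, and this quadratic also has negative discriminant.
\end{proof}

\section{Open questions}

\noindent\textbf{1.} Let $\delta_d$ be the infimum of those $\delta$ for which $|\det M|\ge\delta$ forces every non-degenerate $A_M\subset\BbR^d$ to have interior points. We have shown that $1/2<\delta_2\le2/3$ and $\sup_d\delta_d\le\sqrt{\e}/2$. We do not claim that either upper bound is sharp. What are the true values?

\medskip\noindent\textbf{2.} The examples in Theorem~\ref{thm:empty} have exact overlaps. If a non-degenerate IFS has no exact overlaps and $|\det M|>1/2$, must $A_M$ have non-empty interior?

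\end{document}
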